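\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\fgip}{f.g.i.p.}
\newcommand{\sfgip}{s.f.g.i.p.}
\newcommand{\fcip}{f.c.i.p.}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bW}{\mathbb{W}}
\newcommand{\inv}{^{-1}}
\DeclareMathOperator{\comm}{Comm}

\title{The finitely generated intersection property in graphs of groups:\\ a short proof}
\author{Claude}
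\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A group has the finitely generated intersection property (\fgip) when its finitely generated subgroups are closed under pairwise intersection. Delgado, Linton, Lopez de Gamiz Zearra, Roy and Weil proved that, for graphs of locally quasi-convex hyperbolic groups with virtually $\Z$ edge groups, a subgroup $F_2\times\Z$ is the only obstruction to the \fgip, and that the property is decidable. We give a short proof of this theorem. It takes place in the Bass--Serre tree, and rests on a count of orbits and on one thin pentagon. The same count also yields their general criteria for the \fgip\ and the strong \fgip, without the theory of pullbacks of graphs of groups.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

A group $G$ has the \emph{finitely generated intersection property} (\fgip) if $H\cap K$ is finitely generated whenever $H,K\leqslant G$ are. Howson established the property for free groups \cite{how54}, and Baumslag showed that free products preserve it \cite{bau66}. Moldavanski\u{\i} proved that it holds in the Baumslag--Solitar groups $BS(1,n)$ and fails in $F_2\times\Z$ \cite{mol68}.

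For splittings over infinite subgroups, sufficient conditions were found by Burns \cite{bur72,bur73} and by Cohen \cite{coh76}, who brought Bass--Serre theory to the problem. Kapovich treated amalgams of locally quasi-convex hyperbolic groups over maximal cyclic subgroups \cite{kap97}, and Dahmani proved the \fgip\ for limit groups \cite{dah03}.

Delgado, Linton, Lopez de Gamiz Zearra, Roy and Weil \cite{dllrw} recently unified the conditions of Burns and Cohen in a family of general criteria. From these they derived a characterisation of the \fgip\ for graphs of locally quasi-convex hyperbolic groups with virtually $\Z$ edge groups. Our purpose is to give short proofs of both the characterisation and the criteria. The statements are theirs, and none of the results of \cite{dllrw} or of its companion \cite{pullback} is used.

\subsection*{Technical overview}
\addcontentsline{toc}{subsection}{Technical overview}

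The characterisation is \cite[Theorem L]{dllrw}.

\begin{maintheorem}[Theorems~\ref{thm:main} \& \ref{thm:decide}]\label{thm:A}
Let $G$ be the fundamental group of a graph of groups with locally quasi-convex hyperbolic vertex groups and virtually $\Z$ edge groups. Then $G$ has the \fgip\ if and only if $F_2\times\Z$ does not embed in $G$. For finite graphs of groups, an algorithm decides whether this is the case.
\end{maintheorem}

Given finitely generated $H,K\leqslant G$, we let $H\cap K$ act on the intersection $S$ of an $H$-cocompact and a $K$-cocompact subtree of the Bass--Serre tree. We cut the tree into \emph{cylinders}, the maximal subtrees whose edge stabilisers are commensurable. Two observations then suffice.
\begin{itemize}
\item In the absence of $F_2\times\Z$, the stabiliser of a cylinder $Y$ contains no $F_2$. It follows that either $H\cap K$ has finitely many orbits of edges meeting $S\cap Y$, or the stabiliser of $Y$ in $H$ is virtually cyclic.
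\item There are finitely many $(H\cap K)$-orbits of edges at which $S$ passes from one cylinder to another. This comes from the thinness of a pentagon in a vertex group.
\end{itemize}

The original proof goes through the pullbacks of \cite{pullback}, the finite coset interaction property (\fcip), a criterion for oriented graphs of groups, estimates on quasi-geodesic $4$-, $6$- and $8$-gons, and separate constructions of $F_2\times\Z$ in six small graphs of groups. The characterisation above needs none of these. A classification of graphs of virtually $\Z$ groups enters only in the algorithm, where it takes a few lines.

Our count of orbits also gives the general criteria. The basic one is \cite[Theorem F]{dllrw}; its terms are defined in Section~\ref{sec:criteria}.

\begin{maintheorem}[Theorem~\ref{thm:criteria}]\label{thm:B}
Let $G$ be the fundamental group of a finite graph of groups with finitely generated edge groups, in which each vertex group has the \fcip\ relative to its incident edge groups. Suppose that $G$ has the \fgip\ relative to the edge groups. If the vertex groups have the \fgip, so does $G$. If they have the strong \fgip\ and the splitting is acylindrical, then $G$ has the strong \fgip
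\end{maintheorem}

Theorem~\ref{thm:criteria} contains the variants \cite[Theorems G, H, I]{dllrw} as well, in their forms for arbitrary finite graphs. We do not revisit the other results of that paper, such as those on factor rank or on the \fcip\ for general quasi-convex subgroups.

Several ingredients are borrowed. The count of orbits is essentially \cite[Proposition 8.7]{bas93}, and Lentzos and Sykiotis use it in the same way for finite edge groups \cite{ls17}. Cylinders are due to Guirardel and Levitt \cite{gl11}. The parabolic trees of Bigdely and Wise \cite{bw13} play a similar role, and their work, combined with intersection theorems for relatively quasi-convex subgroups \cite{dah03,hru10}, suggests another route to Theorem~\ref{thm:A}; we avoid relative hyperbolicity altogether. The pentagon lemma replaces the octagon lemma of \cite[Section 7.1]{dllrw}. The indexed graph in our algorithm is that of \cite[Section 7.2]{dllrw}, which adapts a construction of Wise \cite{wis00}. The analysis of rays in Section~\ref{sec:criteria} follows the strategy of \cite[Section 5]{dllrw}.

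\subsection*{Outline of the paper}

Section~\ref{sec:prelim} lists the standard facts we use and proves the counting lemma. The characterisation in Theorem~\ref{thm:A} is proved in Section~\ref{sec:hyp}, and its decidability in Section~\ref{sec:decide}. Section~\ref{sec:criteria}, which depends only on Section~\ref{sec:prelim}, contains the general criteria.

\section{Trees and groups}\label{sec:prelim}

We write $H^g=g\inv Hg$, and $H_x$ for the stabiliser in $H$ of a point or of a subtree $x$. Virtually $\Z$ groups are infinite. All their subgroups are finitely generated, the infinite ones have finite index, and the finite ones have bounded order. The \emph{commensurator} $\comm_G(P)$ consists of the $g\in G$ such that $P\cap P^g$ has finite index in both $P$ and $P^g$.

\subsection{On trees}

Graphs are as in \cite{ser80}: an edge $e$ has an origin $o(e)$ and an inverse $e\inv$. Actions have no inversions, and are \emph{cocompact} if they have finitely many orbits of vertices and edges. A graph of groups $\bA$ is connected unless otherwise stated. It has vertex groups $A_u$, edge groups $A_e$ and edge maps $\alpha_e\colon A_e\to A_{o(e)}$.

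\begin{fact}\label{fact:trees}
\leavevmode
\begin{enumerate}[(1)]
\item A group acting cocompactly on a connected graph with finitely generated vertex stabilisers is finitely generated. If the graph is a tree and the stabilisers are finite, the group is virtually free \cite{ser80}.
\item If a finitely generated group acts on a tree, each vertex lies in an invariant subtree on which the action is cocompact \cite{bas93}. If the edge stabilisers of such a subtree are finitely generated, so are its vertex stabilisers \cite[Theorem 1.3]{hw21}.
\item A group that acts on a tree and does not contain $F_2$ fixes a vertex, fixes an end, or preserves a line \cite{pv91}.
\end{enumerate}
\end{fact}

\subsection{On hyperbolic groups}

A hyperbolic group $A$ carries a word metric, for which geodesic triangles are $\delta$-slim. Each side of a geodesic $n$-gon then lies within $(n-2)\delta$ of the union of the others. We write $|a|$ for word length, $[a,b]$ for the vertex set of a geodesic, and $N_r(X)$ for the set of elements within distance $r$ of $X$. A subgroup $B$ is \emph{$\sigma$-quasi-convex} if $[b,b']\subseteq N_\sigma(B)$ for all geodesics with $b,b'\in B$. The group $A$ is \emph{locally quasi-convex} if each finitely generated subgroup is $\sigma$-quasi-convex for some $\sigma$.

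\begin{fact}\label{fact:hyp}
Let $P$ and $Q$ be quasi-convex subgroups of a hyperbolic group $A$.
\begin{enumerate}[(1)]
\item $P\cap Q$ is quasi-convex and finitely generated \cite{sho91}.
\item If $P$ is infinite, it has finite index in $\comm_A(P)$ \cite[Theorem 1]{ks96}.
\item From a finite presentation of $A$ one can compute $\delta$ \cite{pap96}. Given also generators of $P$ and $Q$, one can compute a quasi-convexity constant for $P$, decide membership in $P$, and decide whether $P\cap Q$ is finite \cite[Section 6]{kmw17}.
\end{enumerate}
\end{fact}

\subsection{Intersections of orbits}

Section~\ref{sec:hyp} uses only the last sentence of the following lemma.

\begin{lem}\label{lem:count}
Let $G$ act on a set $X$. Let $H,K\leqslant G$, $x,y\in X$, $t\in G$ and $L_t=H\cap tKt\inv$. Sending the point $hx=tky$ to $h\inv tk$ induces a bijection
\[
L_t\backslash(Hx\cap tKy)\longrightarrow H_x\backslash\{g\in HtK\mid gy=x\}/K_y .
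\]
In particular, the $(H\cap K)$-orbit of a point $hx=kx$ is determined by the double coset $H_x\,h\inv k\,K_x\subseteq G_x$.
\end{lem}

\begin{proof}
On $\{(h,k)\in H\times K\mid hx=tky\}$, let $H_x\times K_y$ act by right multiplication, and let $L_t$ act by $\ell(h,k)=(\ell h,t\inv\ell tk)$. The actions commute. The orbits of the first are the fibres of $(h,k)\mapsto hx$, and those of the second are the fibres of $(h,k)\mapsto h\inv tk$. Both sides of the display are therefore the quotient by the two actions.
\end{proof}

\section{The \fgip\ for graphs of locally quasi-convex hyperbolic groups}\label{sec:hyp}

In this section we prove the characterisation in Theorem~\ref{thm:A}. We begin with the geometric lemma.

\subsection{A thin pentagon}

\begin{lem}\label{lem:pentagon}
Let $P,Q,B,C$ be quasi-convex subgroups of a hyperbolic group $A$, and let $s\in A$. Suppose that $P$ is virtually $\Z$ and that $P\cap B$ and $P\cap C$ are finite. Then only finitely many $p\in P$ can be written as
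\[
p=bqsc\qquad\text{with } b\in B,\ q\in Q,\ c\in C\text{ and } P\cap bQb\inv\text{ finite.}
\]
\end{lem}

\begin{proof}
Let $\sigma$ be a quasi-convexity constant for the four subgroups, and let $r=3\delta+\sigma+|s|$. Consider a geodesic pentagon with corners $1$, $b$, $bq$, $bqs=pc\inv$ and $p$. Its side $[1,p]$ lies in $N_r(P)$. It also lies within $3\delta$ of the other four sides, so that
\begin{equation}\label{eq:cover}
[1,p]\subseteq N_r(P)\cap\big(N_r(B)\cup N_r(bQ)\cup N_r(pC)\big).
\end{equation}

Let $m$ bound the orders of the finite subgroups of $P$, and let $n$ be the size of a ball of radius $r$. Let $aR$ be any of the cosets $B$, $bQ$, $pC$. In each case $P\cap aRa\inv$ is finite, and so has order at most $m$. The set $N_r(P)\cap N_r(aR)$ is the union of the $n^2$ sets $Px\cap aRx'$ with $|x|,|x'|\leqslant r$, and each of these is empty or a right coset of $P\cap aRa\inv$. Thus the right-hand side of \eqref{eq:cover} has at most $3mn^2$ elements, and $|p|<3mn^2$.
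\end{proof}

\subsection{Cylinders and the characterisation}

Let $G$ act on a tree $T$ with locally quasi-convex hyperbolic vertex stabilisers and virtually $\Z$ edge stabilisers. Call edges $e,e'$ equivalent if $G_e\cap G_{e'}$ is infinite, that is, if $G_e$ and $G_{e'}$ are commensurable. Since $G_e\cap G_{e'}$ fixes the path from $e$ to $e'$, each equivalence class is the edge set of a subtree, called a \emph{cylinder}. Let $Y$ be a cylinder and $e$ an edge of $Y$.
\begin{enumerate}[(C1)]
\item An element of $G$ taking one edge of $Y$ to another preserves $Y$. Hence $G_Y=\comm_G(G_e)$.
\item The stabiliser of $o(e)$ in $G_Y$ is $\comm_{G_{o(e)}}(G_e)$. By Fact~\ref{fact:hyp}(2) it contains $G_e$ with finite index, so it is virtually $\Z$.
\end{enumerate}

\begin{thm}\label{thm:main}
For $G$ and $T$ as above, the following are equivalent:
\begin{enumerate}[(1)]
\item $G$ has the \fgip
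\item $G$ does not contain $F_2\times\Z$.
\item No cylinder stabiliser $G_Y$ contains $F_2$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof that (1) implies (2) and (2) implies (3)]
In $F(a,b)\times\langle z\rangle$, the subgroup $\langle a,b\rangle\cap\langle az,b\rangle$ is the normal closure of $b$ in $F(a,b)$, which is not finitely generated. So (1) implies (2).

Suppose that $F\leqslant G_Y$ is free of rank $2$. Take $c$ of infinite order in the stabiliser of an edge of $Y$. By (C1), each $g\in F$ satisfies $gc^mg\inv=c^n$ for some non-zero $m,n$, and $g\mapsto n/m$ is a homomorphism $F\to\mathbb{Q}^\times$, the usual modular homomorphism. Its kernel contains $[F,F]$, and hence two elements $x,y$ that do not commute. They generate a free group of rank $2$, and they commute with a common power $c^N\neq1$. As $\langle x,y\rangle$ has trivial centre, $\langle x,y,c^N\rangle\cong F_2\times\Z$. So (2) implies (3).
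\end{proof}

\begin{proof}[Proof that (3) implies (1)]
Let $H,K\leqslant G$ be finitely generated and let $L=H\cap K$. By Fact~\ref{fact:trees}(2), there are subtrees $T_H$ and $T_K$, with a vertex in common, on which $H$ and $K$ act cocompactly with finitely generated stabilisers. Then $L$ acts on the tree $S=T_H\cap T_K$. For each vertex $v$ of $S$, the group $L_v=H_v\cap K_v$ is finitely generated by Fact~\ref{fact:hyp}(1). We may therefore assume that $S$ has an edge.

The edges of $S$ are partitioned into finitely many sets $[e]=He\cap Ke$, with $e$ an edge of $S$. If $H_e$ or $K_e$ is infinite, then $H_e\backslash G_e/K_e$ is finite. By Lemma~\ref{lem:count},
\begin{equation}\label{eq:big}
\text{if $H_e$ or $K_e$ is infinite, then $[e]$ is a finite union of $L$-orbits.}
\end{equation}

\begin{claim}\label{claim:cylinder}
If a cylinder $Y$ contains an edge of $S$, then $L_Y$ is finitely generated.
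\end{claim}

The groups $H_e$, for $e$ an edge of $Y$, are commensurable, so they are all infinite or all finite.

If they are infinite, \eqref{eq:big} and (C1) show that $L_Y$ acts cocompactly on the tree $S\cap Y$. The vertex stabilisers are finitely generated by (C2), and hence so is $L_Y$.

If they are finite, consider the action of $H_Y$ on the tree $T_H\cap Y$. It is cocompact by (C1) and has finite vertex stabilisers by (C2). So $H_Y$ is finitely generated and virtually free. It does not contain $F_2$, so it is finite or virtually $\Z$, and its subgroup $L_Y$ is finitely generated. This proves the claim.

\medskip
Call an edge $y$ of $S$ \emph{turning} if some edge $y'$ of $S$ has the same origin and lies in a different cylinder.

\begin{claim}\label{claim:turning}
There are finitely many $L$-orbits of turning edges.
\end{claim}

It is enough to treat the turning edges in one set $[e]$, and by \eqref{eq:big} we may assume that $H_e$ and $K_e$ are finite. Let $v=o(e)$. Choose finite sets $\Phi$ and $\Psi$ of representatives for the $H_v$-orbits of edges of $T_H$ at $v$ and for the $K_v$-orbits of edges of $T_K$ at $v$. For each pair $(\phi,\psi)\in\Phi\times\Psi$ lying in one $G_v$-orbit, fix $s\in G_v$ with $s\psi=\phi$.

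Let $y=he=ke$ be turning, let $y'$ be as in the definition, and let $p=h\inv k\in G_e$. We have $h\inv y'=b\phi$ and $k\inv y'=c\inv\psi$ for some $b\in H_v$, $c\in K_v$, $\phi\in\Phi$ and $\psi\in\Psi$. Then $b\phi=pc\inv\psi=pc\inv s\inv\phi$, and so
\[
p=bqsc\quad\text{for some }q\in G_\phi.
\]
Moreover $G_e\cap bG_\phi b\inv=(G_y\cap G_{y'})^h$ is finite. For each of the finitely many pairs $(\phi,\psi)$, apply Lemma~\ref{lem:pentagon} in $G_v$ with $(P,Q,B,C)=(G_e,G_\phi,H_v,K_v)$. It leaves finitely many possibilities for $p$. By Lemma~\ref{lem:count}, $p$ determines the $L$-orbit of $y$, and the claim follows.

\medskip
To conclude, let $\Gamma$ be the graph whose vertices are the cylinders containing an edge of $S$ and the origins of the turning edges. For each turning edge $y$, it has an edge joining $o(y)$ to the cylinder of $y$. If $e_1,e_2$ are consecutive edges of a path in $S$, then either they lie in one cylinder, or $e_1\inv$ and $e_2$ are turning edges with the same origin. Hence $\Gamma$ is connected. The action of $L$ on $\Gamma$ is cocompact by Claim~\ref{claim:turning}, and its vertex stabilisers $L_v$ and $L_Y$ are finitely generated by Claim~\ref{claim:cylinder} and the first paragraph. By Fact~\ref{fact:trees}(1), $L$ is finitely generated.
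\end{proof}

\section{Graphs of virtually $\Z$ groups and decidability}\label{sec:decide}

We now show that condition (3) of Theorem~\ref{thm:main} can be tested. By (C2), each $G_Y$ splits as a graph of groups whose vertex and edge groups are virtually $\Z$, so we consider these first.

Let $\bW$ be a finite graph of groups of this kind, and let $i(e)$ be the index of the group of $e$ in the group of $o(e)$. An edge $e$ which is not a loop and has $i(e)=1$ can be contracted without changing the fundamental group. This multiplies $i(e')$ by $i(e\inv)$ for each edge $e'\neq e$ with origin $o(e)$. After finitely many contractions $\bW$ is \emph{reduced}: only loops can have $i(e)=1$.

\begin{prop}\label{prop:small}
If $\bW$ is reduced, its fundamental group does not contain $F_2$ if and only if $\bW$ is a single vertex, a single non-loop edge with both indices equal to $2$, or a single loop with at least one index equal to $1$.
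\end{prop}

\begin{proof}
In the three cases the group is, respectively, virtually $\Z$, an extension of a virtually $\Z$ group by the infinite dihedral group, and an extension of an increasing union of virtually $\Z$ groups by $\Z$. None of these contains $F_2$.

Conversely, suppose that the group does not contain $F_2$, and let $Y$ be the Bass--Serre tree. A vertex of $Y$ above $u$ has valence $\sum_{o(e)=u}i(e)$, which is never $1$ since $\bW$ is reduced. So $Y$ has no proper invariant subtree: by cocompactness some vertex would be farthest from it, and would have valence $1$. By Fact~\ref{fact:trees}(3), $Y$ is a point, or a line, or has a fixed end.

If $Y$ is a line, all valences are $2$. A non-loop edge then has indices $2,2$ and a loop has indices $1,1$, and neither can meet another edge. If an end is fixed, orient the edges towards it. Each vertex of $Y$ is the origin of exactly one positive edge. So each vertex of $\bW$ is the origin of exactly one positive edge, which has index $1$ and is therefore a loop. Thus $\bW$ is a single loop.
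\end{proof}

Together with Theorem~\ref{thm:main}, this also recovers \cite[Theorem M]{dllrw} for finite graphs.

\begin{thm}\label{thm:decide}
Let $\bA$ be a finite graph of groups as in Theorem~\ref{thm:A}, given by finite presentations of the groups $A_u$ and finite generating sets of the subgroups $P_e=\alpha_e(A_e)$. One can decide whether its fundamental group $G$ has the \fgip
\end{thm}

\begin{proof}
Let $\bW$ be the disjoint union of the quotient graphs of groups $G_Y\backslash Y$, with one cylinder $Y$ from each $G$-orbit. By (C1), the edges of $\bW$ are in bijection with those of $\bA$. Two of them have the same origin in $\bW$ exactly when they have lifts to $T$ with a common origin and in a common cylinder. With (C2), this gives:
\begin{itemize}
\item $e$ and $e'$ have the same origin in $\bW$ if and only if they have the same origin $u$ in $\bA$ and $P_e\cap gP_{e'}g\inv$ is infinite for some $g\in A_u$;
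\item $i(e)=[\comm_{A_{o(e)}}(P_e):P_e]$.
\end{itemize}
Once these data are known, we reduce each component of $\bW$ and apply Proposition~\ref{prop:small} and Theorem~\ref{thm:main}.

To compute them, let $P=P_e$ and $Q=P_{e'}$ lie in $A=A_u$. Compute $\delta$ and a quasi-convexity constant $\sigma$ for both, by Fact~\ref{fact:hyp}(3). Suppose that $P\cap gQg\inv$ is infinite, and take an element $x$ of it with $|x|>2|g|+4\delta+2$. In a geodesic quadrilateral with corners $1,x,xg,g$, a middle vertex of $[1,x]$ is more than $2\delta$ away from $[1,g]$ and $[x,xg]$. It is therefore within $2\delta$ of $[g,xg]\subseteq N_\sigma(gQ)$. Hence $PgQ$ contains an element of length at most $2\delta+2\sigma$.

Whether $P\cap gQg\inv$ is infinite depends only on $PgQ$. So it suffices to test the elements $g$ with $|g|\leqslant 2\delta+2\sigma$, using Fact~\ref{fact:hyp}(3). When $Q=P$, the elements that pass the test generate $\comm_A(P)$ together with $P$. As membership in $P$ is decidable, we can then list the finitely many cosets of $P$ in $\comm_A(P)$, multiplying by generators until no new coset appears.
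\end{proof}

This completes the proof of Theorem~\ref{thm:A}.

\section{The \fcip\ and the general criteria}\label{sec:criteria}

In this section we deduce the general criteria of \cite{dllrw} from Lemma~\ref{lem:count}. We first recall the notions they involve.

\subsection{Definitions and statement}

\begin{defn}[\cite{dllrw}]\label{def:fcip}
Let $A$ be a group. In what follows, $B$ and $C$ range over its finitely generated subgroups.
\begin{enumerate}[(1)]
\item $A$ has the \emph{\fgip\ relative to} a subgroup $P$ if $B\cap P$ is always finitely generated.
\item $A$ has the \emph{strong \fgip} (\sfgip) if it has the \fgip\ and, for all $B,C$, only finitely many double cosets $BaC$ satisfy $B^a\cap C\neq1$.
\item $(A,P)$ has the \emph{$P$-\fgip} if $A$ has the \fgip\ and, for all $B,C$, the set $\{p\in P\mid B^p\cap C\not\leqslant P\}$ meets finitely many $(B,C)$-double cosets.
\item Let $(P_i)$ be a finite family of finitely generated subgroups. Given $B$, $C$ and finite sets $\mathcal F_i,\mathcal G_i\subseteq A$ representing distinct $(B,P_i)$- and $(C,P_i)$-double cosets respectively, define
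\[
\theta\colon\bigsqcup_i\ \bigsqcup_{f\in\mathcal F_i,\,g\in\mathcal G_i}(P_i\cap B^f)\backslash P_i/(P_i\cap C^g)\longrightarrow B\backslash A/C,\qquad p\longmapsto Bfpg\inv C.
\]
Then $A$ has the \emph{$k$-\fcip\ relative to $(P_i)$} if every such $\theta$ has finite fibres, all but finitely many of which have at most $k$ elements. The \emph{\fcip} is the $1$-\fcip
\end{enumerate}
\end{defn}

A graph of groups is \emph{acylindrical} if, for some $n$, no non-trivial element fixes a segment of length $n$ in its Bass--Serre tree.

Let $\bA$ be a finite graph of groups with finitely generated edge groups, whose vertex groups have the \fgip\ Let $G$ be its fundamental group, $T$ its Bass--Serre tree, and $P_e=\alpha_e(A_e)$. Fix a set $E^+$ of \emph{positive} edges of $\bA$, and call their lifts positive too. Consider the following conditions.
\begin{enumerate}
\item[$(\mathrm F_k)$] Each $A_u$ has the $k$-\fcip\ relative to the family $(P_e)_{e\in E^+,\,o(e)=u}$.
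\item[$(\mathrm R)$] For each $e\in E^+$, the pair $(A_{o(e)},P_e)$ has the $P_e$-\fgip
\end{enumerate}

\begin{thm}\label{thm:criteria}
Assume one of the following.
\begin{enumerate}[(a)]
\item All edges are positive, and $(\mathrm F_1)$ holds.
\item All edges are positive, and $(\mathrm F_2)$ and $(\mathrm R)$ hold.
\item $E^+$ is an orientation with no directed circuit, and $(\mathrm F_1)$ and $(\mathrm R)$ hold.
\item $E^+$ is an orientation, $(\mathrm F_1)$ and $(\mathrm R)$ hold, and there is an integer $m$ such that, for each $e$ and all finitely generated $B,C\leqslant A_e$, only finitely many double cosets $BaC\subseteq A_e$ satisfy $|B^a\cap C|>m$.
\end{enumerate}
Then $G$ has the \fgip\ if and only if it has the \fgip\ relative to the edge groups.

In cases (a) and (c), suppose further that $G$ has the \fgip\ and that the vertex groups have the \sfgip\ Then, for finitely generated $H,K\leqslant G$ and all but finitely many double cosets $HtK$, the group $H\cap tKt\inv$ is trivial or fixes an edge of $T$. If $\bA$ is also acylindrical, $G$ has the \sfgip
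\end{thm}

\begin{rem}
Case (a) contains Theorem~\ref{thm:B}. Theorems G, H and I of \cite{dllrw} are the one-edge instances of (b), (d) and (c), respectively. For the first, note that the \fcip\ relative to each of two subgroups gives the $2$-\fcip\ relative to the pair. For the second, take $m=1$.
\end{rem}

\subsection{The quotient graphs of groups}

Suppose that $G$ has the \fgip\ relative to the edge groups, and let $H,K\leqslant G$ be finitely generated. By Fact~\ref{fact:trees}(2), there are subtrees $T_H$ and $T_K$, with a vertex in common, on which $H$ and $K$ act cocompactly with finitely generated stabilisers. For $t\in G$, let $\bD_t$ be the quotient graph of groups of $S_t=T_H\cap tT_K$, possibly empty, by $L_t=H\cap tKt\inv$. Up to translation by $H$, it depends only on $HtK$. Let $\bD$ be the disjoint union of the $\bD_t$, one for each double coset. This object plays the part of the $\bA$-product of \cite{pullback}.

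\begin{lem}\label{lem:quotient}
The vertex groups of $\bD$ are finitely generated. Moreover:
\begin{enumerate}[(1)]
\item Under $(\mathrm F_k)$, each vertex of $\bD$ is the origin of finitely many positive edges, and all but finitely many vertices are the origin of at most $k$.
\item Under $(\mathrm F_k)$ and $(\mathrm R)$, the map $\alpha_e$ is onto for all but finitely many positive edges $e$ of $\bD$.
\item In case (d), all but finitely many edge groups of $\bD$ have order at most $m$. If the vertex groups of $\bA$ have the \sfgip, all but finitely many vertex groups of $\bD$ are trivial.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma~\ref{lem:count}, the vertices and edges of $\bD$ correspond to the elements of the sets $H_x\backslash\{g\in G\mid gy=x\}/K_y$, where $x$ and $y$ run over finitely many orbit representatives in $T_H$ and $T_K$. It suffices to consider one pair $(x,y)$ for which this set is non-empty. Replacing $K$ by a conjugate and $T_K$ by the corresponding translate, we may assume that $x=y$.

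Put $A=G_x$, $B=H_x$ and $C=K_x$. The double coset $BaC\subseteq A$ corresponds to the image of $x$ in $\bD_a$, whose group is $B\cap aCa\inv$. This gives the first assertion and (3).

Now let $x$ be a vertex. Let the $e_i$ represent the $A$-orbits of positive edges at $x$, and let $P_i$ be their stabilisers. The positive edges of $T_H$ at $x$ form finitely many distinct orbits $Bfe_i$, with $f\in\mathcal F_i$. Those of $T_K$ form finitely many distinct orbits $Cge_i$, with $g\in\mathcal G_i$. So the positive edges of $\bD$ at the vertex $BaC$ are the $(B\cap aCa\inv)$-orbits in the sets $Bfe_i\cap aCge_i$. By Lemma~\ref{lem:count} applied to $A$, they correspond to the elements $s\in BaC$ with $sge_i=fe_i$, taken modulo $B_{fe_i}$ on the left and $C_{ge_i}$ on the right. Writing $s=fpg\inv$ with $p\in P_i$ identifies them with the fibre $\theta\inv(BaC)$. This proves (1).

The edge given by $p$ is the image of $fe_i$ in $\bD_s$, and the group at its origin is $B\cap sCs\inv$. Conjugating by $fp$, we see that this group fixes $fe_i$ if and only if $(B^f)^p\cap C^g\leqslant P_i$. By $(\mathrm R)$, this fails for only finitely many double cosets $B^fpC^g$, hence at only finitely many vertices $BsC$. Now (2) follows from (1).
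\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criteria}]
The relative \fgip\ is necessary because the edge groups are finitely generated. Assume it, and keep the notation above. We must show that $L_1=H\cap K$ is finitely generated. It suffices to find an $L_1$-invariant subtree of $S_1$ whose quotient is a finite graph with finitely many disjoint rays attached, along which the edge maps are eventually isomorphisms. Indeed, the rays can then be truncated without changing the fundamental group, and the vertex groups are finitely generated.

In case (a), $\bD_1$ is connected and locally finite, with finitely many vertices of valence greater than $1$. So it is finite. In case (b), it has finitely many vertices of valence greater than $2$. So it is a finite graph with finitely many rays attached, and Lemma~\ref{lem:quotient}(2) applies to both orientations of their edges.

In cases (c) and (d), Lemma~\ref{lem:quotient} gives a finite non-empty set $Z$ of vertices of $\bD_1$ such that any other vertex is the origin of at most one positive edge $e$, and $\alpha_e$ is onto. A vertex of $S_1$ which is not above $Z$ is then the origin of at most one positive edge of $S_1$. Let $S'$ be the union of the directed paths in $S_1$, including the trivial ones, that start above $Z$.

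The subgraph $S'$ is connected. Otherwise, a shortest path between two of its components would start with a negative edge and end with a positive one. One of its interior vertices, which lie outside $S'$, would then be the origin of two positive edges.

Finitely many positive edges leave $Z$, and outside $Z$ a directed path continues in at most one way. So $L_1\backslash S'$ is a finite graph with finitely many disjoint directed rays attached, which we may take to avoid $Z$. In case (c) there is no such ray, since directed paths in $\bA$ have bounded length. In case (d), each vertex group along a ray equals the next edge group and so embeds in the next vertex group. These groups eventually have order at most $m$, so the edge maps are eventually isomorphisms. This proves the first assertion.

Now assume (a) or (c), and that the vertex groups have the \sfgip\ If $S_t\neq\emptyset$ and $L_t\neq1$, then $\bD_t$ has a non-trivial vertex group or an embedded cycle. In both (a) and (c), a cycle contains the origin of two positive edges. By Lemma~\ref{lem:quotient}, only finitely many double cosets $HtK$ are of this kind. If $S_t=\emptyset$, then $L_t$ fixes the shortest path from $T_H$ to $tT_K$, and so fixes an edge outside $T_H$. This proves the second assertion.

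Finally, suppose that no non-trivial element fixes a segment of length $n$. It remains to choose $T_H$ so that no non-trivial element of $H$ fixes an edge outside it. At a vertex $x$ of $T_H$, the edges with non-trivial stabiliser in $H$ form finitely many $H_x$-orbits, by the \sfgip\ in $G_x$. Adding all these edges to $T_H$ gives another cocompact $H$-tree, with finitely generated stabilisers by Fact~\ref{fact:trees}(2). Repeat this $n$ times. An element of $H$ that fixes an edge also fixes the path joining it to the original $T_H$, so the resulting tree is as required.
\end{proof}

\end{document}
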